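\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{Def}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\B}{\mathcal B}
\newcommand{\tp}{^{\mathrm{top}}}
\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\begin{document}
\title{Torsion-free groups with the normalizer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group satisfies the \emph{normalizer condition}, or is an \emph{$N$-group}, if each of its proper subgroups is properly contained in its normalizer. This amounts to saying that all subgroups are ascendant. For finite groups the condition is equivalent to nilpotency. In general, hypercentral groups are $N$-groups and, by a theorem of Plotkin, $N$-groups are locally nilpotent (see section 12.2 of \cite{robinson}). In 1947 Kuro\v s and \v Cernikov asked whether every $N$-group is hypercentral (Question 21 of \cite{KC}). Heineken and Mohamed \cite{HM} gave a negative answer by constructing metabelian $p$-groups with trivial centre in which all subgroups are subnormal.

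No example of this kind can be torsion-free, because a torsion-free group with all subgroups subnormal is nilpotent. To the best of our knowledge, the question of Kuro\v s and \v Cernikov has remained open for torsion-free groups. We show that the answer is negative in this case too, even for residually finite groups.

\bigskip

{\bf Theorem A} \emph{There exists a countable torsion-free group $G\ne1$ which satisfies the normalizer condition and has trivial centre. The group $G$ is the union of an ascending chain of nilpotent normal subgroups, and it is residually a finite $p$-group for every prime $p$.}

\bigskip

Each non-nilpotent subgroup of our group is again a counterexample.

\bigskip

{\bf Theorem B} \emph{The group $G$ of Theorem A can be chosen so that every subgroup of $G$ either lies in a nilpotent normal subgroup, or is insoluble and has trivial centralizer in $G$.}

\bigskip

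The group comes from a rational Lie algebra whose generators have positive real weights tending to $0$, and in which everything of weight at least $1$ vanishes. A proper self-normalizing subgroup $H$ would provide arbitrarily long commutators $(a,x_1,\dots,x_m)\notin H$ with all $x_j\in H$. We impose relations which make such a commutator equal, up to an error of larger weight, to a word in $x_1,\dots,x_m$ and four further elements of $H$. Each possible choice of $a$ and of these four elements receives its own value of $m$. Most of the work, done in sections 3 and 4, goes into proving that the relations do not make the algebra collapse. The theorems are deduced in section 5.

Groups of Heineken--Mohamed type have been studied by many authors. For instance Hartley \cite{hartley} finds them inside wreath products, and Menegazzo \cite{menegazzo} obtains examples of arbitrary derived length. On the positive side, M\"ohres proves that groups with all subgroups subnormal are soluble \cite{M2}, and hypercentral when torsion-free \cite{M1}. Nilpotency in the torsion-free case is due to Casolo \cite{casolo} and Smith \cite{smith}; an account of this theory is given in \cite{survey}. Our theorems show that none of these three results extends to torsion-free groups with all subgroups ascendant.

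As for the methods, inert (or strongly free) relations were studied by Anick \cite{anick} and by Halperin and Lemaire \cite{HL}. The principle that they can be perturbed by higher terms without changing the associated graded algebra is familiar from the work of Labute \cite{labute}. To tell our relations apart we count the alternations between two finite sets of integers, a device borrowed from Ramsey theory (see \cite{todorcevic}).

\section{Notation and definitions}

All vector spaces and algebras are over $\Q$. Square brackets denote Lie products, and $(x,y)=x^{-1}y^{-1}xy$ is the group commutator; both are left-normed. If a Lie algebra $\q$ acts on a space, we write $g\cdot u$ for the right action of an element $u$ of the enveloping algebra $U(\q)$. For the adjoint action we thus have $g\cdot y_1\cdots y_s=[g,y_1,\dots,y_s]$. The Poincar\'e--Birkhoff--Witt theorem is referred to as PBW.

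A \emph{graded} space $X$ is graded by the monomials in a set of commuting indeterminates, and has finite-dimensional components. Its Hilbert series is $P(X)=\sum_m(\dim X_m)m$, and $X^+$ is the sum of the components with $m\ne1$. If $R$ is a family of homogeneous elements with assigned degrees, finitely many of each degree, then $P(R)$ is the sum of these degrees. Series are compared coefficient by coefficient.

Let $T$ be the tensor algebra of a graded space $V=V^+$, let $R$ be such a family in $T^+$, and let $I$ be the ideal generated by $R$. For $Q=T/I$, the standard exact sequence $\bigoplus_{r\in R}Q\to V\otimes Q\to Q^+\to0$ gives the Golod--Shafarevich inequality
\begin{equation}\label{GS}
P(Q)\,(1-P(V)+P(R))\ge1 .
\end{equation}

\begin{Def} The family $R$ is \emph{inert} if equality holds in \eqref{GS}.
\end{Def}

Suppose that each component of $T$ is split into a direct sum of finitely many pieces, and that these pieces are linearly ordered. The \emph{top part} $g\tp$ of a homogeneous element $g\ne0$ is its last non-zero projection on a piece. The span $I\tp$ of the top parts of the homogeneous elements of $I$ has the same Hilbert series as $I$. Any homogeneous element outside $I$ is congruent modulo $I$ to a homogeneous element $g$ with $g\tp\notin I\tp$: just choose $g$ with $g\tp$ in the earliest possible piece. We call such a $g$ \emph{reduced} modulo $I$.

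\begin{lemma}\label{criterion} If $I\tp$ contains a graded subspace $J$ with $P(T/J)=(1-P(V)+P(R))^{-1}$, then $R$ is inert and $J=I\tp$.
\end{lemma}

\pf We have $P(Q)\le P(T/J)$. Multiplying \eqref{GS} by $P(T/J)$, whose coefficients are non-negative, we get the opposite inequality.\eop

Fix real numbers $1>\epsilon_1>\epsilon_2>\cdots>0$ which tend to $0$ and are linearly independent over $\Q$. Let $\Phi$ be the free Lie algebra on $e_1,e_2,\dots$, and let $F=U(\Phi)$ be the free associative algebra. We give $e_i$ the degree $t_i$, an indeterminate, and the \emph{weight} $\epsilon_i$. Weights add under products, and the weight $|u|$ of a homogeneous element $u$ determines its degree. We write $\iota(u)$ and $\lambda(u)$ for the least and the greatest index of a generator occurring in $u$. Notice that
$$|u|<\epsilon_i\quad\Longrightarrow\quad\iota(u)>i .$$
The sum of the components of $\Phi$ of weight at least $w$ is denoted by $\Phi_{\ge w}$, and $\Phi_{>w}$, $F_{\ge w}$ have similar meanings.

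\section{Inert relations in a tensor algebra}

Let $Y$ be a non-empty set of commuting variables, $S=\Q[Y]$, and $T$ the tensor algebra of a free $S$-module $eS$ of rank one. The elements $eu$, with $u$ a monomial, are called \emph{letters}, and their products are \emph{words}. The word $(eu_1)\cdots(eu_p)$ has \emph{length} $p$ and \emph{content} $u_1\cdots u_p$. In this section $T$ is graded by giving this word the degree $e^pu_1\cdots u_p$.

The variables act on $T$ as commuting derivations, and we write $g*u$ for the resulting action of $u\in S$. The span $T_p$ of the words of length $p$ can be identified with the polynomial ring in $p$ copies $x_{(1)},\dots,x_{(p)}$ of each variable $x$. Then $x$ acts on $T_p$ as multiplication by $x_{(1)}+\dots+x_{(p)}$.

Assume that $Y$ is the disjoint union of sets $Y_0,Y_1,Y_2,\dots$, and that each variable outside $Y_0$ is coloured white, black or grey. A \emph{relator of rank $k\ge1$} is an element
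\begin{equation}\label{relator}
r=[\,f*\xi_1\xi_2,\ f*\omega^2\mu,\ f*\omega\mu',\ f*\zeta_1\zeta_2\,],
\end{equation}
given together with its ingredients, where
\begin{itemize}
\item $f\in T^+$ is homogeneous and involves only variables of $Y_0\cup\dots\cup Y_{k-1}$;
\item $\xi_1,\xi_2,\zeta_1,\zeta_2,\omega$ are distinct elements of $Y_k$, with $\xi_1,\xi_2$ white, $\zeta_1,\zeta_2$ black and $\omega$ grey;
\item $\mu,\mu'$ are coprime monomials in $Y_0$.
\end{itemize}
For a family $R$ of relators, $R*S$ denotes the family of all $r*u$ with $r\in R$ and $u$ a monomial. We write $R_k$, $R_{<k}$, $R_{\le k}$ for the subfamilies of the indicated ranks, and $I_k$ for the ideal generated by $R_{\le k}*S$.

\begin{prop}\label{tensor} Let $R$ be a family of relators such that
\begin{enumerate}
\item for each member of rank $k$, the element $f$ is not in $I_{k-1}$;
\item different members have different pairs $(\mu,\mu')$.
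\end{enumerate}
Then $R*S$ is inert and, if $I$ is the ideal it generates, every variable acts injectively on $(T/I)^+$.
\end{prop}

By the second condition only finitely many relators affect a given component of $T$. It is therefore enough to prove the proposition for each $R_{\le k}$, and we do so by induction on $k$. For $k=0$ there are no relators, and the claim holds because polynomial rings are domains. Let $k\ge1$, and assume the claim for $R_{<k}$. Put $Q=T/I_{k-1}$ and fix a variable $y\in Y$.

Let $X$ be the set of white variables of $Y_k\setminus\{y\}$, and $X'$ the set of black ones. Let $S_0$ be the polynomial ring in all the other variables, so that $y\in S_0$. Let $T_0$ be the tensor algebra of $eS_0$, and $Q_0$ its image in $Q$. For $r\in R_k$ write
$$\xi_1\xi_2=\alpha_r\alpha_0,\qquad\zeta_1\zeta_2=\beta_r\beta_0,$$
where $\alpha_r,\beta_r$ are monomials in $X,X'$ respectively and $\alpha_0,\beta_0\in\{1,y\}$. Both $\alpha_r$ and $\beta_r$ are different from $1$. Set
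$$z_r=(f*\alpha_0)(f*\omega^2\mu)(f*\omega\mu')(f*\beta_0)\in T_0 .$$
The inductive step rests on two lemmata.

\begin{lemma}\label{independent} The elements $z_r*u$, where $r\in R_k$ and $u$ is a monomial of $S_0$, are linearly independent in $Q_0$. If $Z\le Q_0$ is the sum of any set of the subspaces $z_r*S_0$, then $y$ acts injectively on $Q_0^+/Z$.
\end{lemma}

\pf We claim that the $z_r*u$ with $y\nmid u$ are linearly independent modulo $Q*y$. Both assertions follow from this, since $y$ acts injectively on $Q^+$. Indeed, in a linear relation among the $z_r*u$ we can cancel the largest power of $y$ dividing all the $u$, and contradict the claim. Moreover, if $g\in Q_0^+$ and $g*y\in Z$, the claim gives $g*y\in Z*y$, whence $g\in Z$.

To prove the claim we may restrict attention to relators whose elements $f$ have the same length $p$. On $T_{4p}$ consider the commuting operators
$$\partial_j=\sum_{\omega\in Y_k\ \mathrm{grey}}\frac{\partial}{\partial\omega_{(j)}},\qquad D_j=\partial_{j+1}-\partial_j .$$
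Each $D_j$ kills the sums $x_{(1)}+\dots+x_{(4p)}$, so it commutes with the action of $S$. Let $Q_p$ be the image of $T_p$ in $Q$, and let
$$\delta:T_{4p}\longrightarrow Q_p^{\otimes4}$$
be $D_pD_{2p}D_{3p}$ followed by the natural projection. This map is $S$-linear, the variables acting on tensor products by the Leibniz rule.

The map $\delta$ vanishes on $I_{k-1}\cap T_{4p}$. In fact this space is spanned by products $s(r'*u)s'$, with $s,s'$ words and $r'\in R_{<k}$. Let the middle factor occupy the positions from $j_1$ to $j_2$. As $r'$ involves no variable of $Y_k$, all the $\partial_j$ with $j_1\le j\le j_2$ have the same effect on the product: they just differentiate $u$. The remaining $\partial_j$ change only $s$ or $s'$. Hence the product is killed by one of $D_p,D_{2p},D_{3p}$, unless the middle factor lies inside one of the four quarters. In the latter case its image is killed by the projection.

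The grey variables of $Y_k$ enter $z_r$ only through the factor $s_2^2s_3$, where $s_l$ is the sum of the $\omega_{(j)}$ over the $l$-th quarter. Since $D_pD_{2p}D_{3p}(s_2^2s_3)=2$, we get
\begin{equation}\label{cut}
\delta(z_r*u)=2\,\bigl((f*\alpha_0)\otimes(f*\mu)\otimes(f*\mu')\otimes(f*\beta_0)\bigr)*u .
\end{equation}
It remains to see that these elements, for $y\nmid u$, are independent modulo $Q_p^{\otimes4}*y$.

All variables act injectively on $Q_p$, so $Q_p$ embeds in its localization at the monomials. Let $E$ be the component of content $1$ of this localization. Sending an element $g$ of content $\phi$ to $g\phi^{-1}\otimes\phi$ embeds the $S$-module $Q_p$ in $E\otimes S$. In $E^{\otimes4}\otimes S^{\otimes4}$, the element \eqref{cut} is the tensor product of a vector of $E^{\otimes4}$ and the polynomial
$$(\phi\alpha_0\otimes\phi\mu\otimes\phi\mu'\otimes\phi\beta_0)*u,$$
where $\phi$ is the content of $f$. The vector is non-zero by condition 1.

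Now substitute $y_{(1)}=-y_{(2)}-y_{(3)}-y_{(4)}$, which kills $Q_p^{\otimes4}*y$. Order monomials lexicographically, with the first copies of the variables greatest and the fourth copies next. The leading monomial of our polynomial then has $\phi\mu$ and $\phi\mu'$ as its second and third tensor factors. They determine the coprime pair $(\mu,\mu')$, and hence $r$, by condition 2. Once $r$ is known, the first tensor factor determines $u$. The leading monomials are therefore all different, and the claim follows.\eop

Cut each word of $T$ immediately before every letter involving a variable of $X$, and immediately after every letter involving a variable of $X'$. Each resulting segment is obtained from a non-empty word $g$ of $T_0$ by multiplying its first letter by a monomial $\alpha$ in $X$ and its last letter by a monomial $\beta$ in $X'$. We denote this segment by $\langle\alpha,g,\beta\rangle$, and extend the notation linearly to $g\in T_0^+$. In this way $T$ decomposes as a direct sum of spaces $T_\sigma\simeq(T_0^+)^{\otimes s}$, indexed by the \emph{shapes}
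$$\sigma=\bigl((\alpha_1,\beta_1),\dots,(\alpha_s,\beta_s)\bigr),\qquad s\ge0,\qquad\beta_j\alpha_{j+1}\ne1\ \text{ for }j<s .$$
Let $Z(\alpha,\beta)\le Q_0$ be the sum of the $z_r*S_0$ with $\alpha_r\mid\alpha$ and $\beta_r\mid\beta$. Define $J$ to be the sum, over all shapes, of the kernels of the projections
$$T_\sigma\longrightarrow\bigotimes_{j=1}^sQ_0^+/Z(\alpha_j,\beta_j).$$

\begin{lemma}\label{count} We have $P(T/J)^{-1}=1-P(eS)+P(R_{\le k}*S)$.
\end{lemma}

\pf Put $a=P(\Q[X])$, $b=P(\Q[X'])$, $q=P(Q_0^+)$ and
$$v=(e-P(R_{<k}))P(S_0),\qquad c=P(R_k)P(S_0).$$
By induction $P(Q)=(1-abv)^{-1}$. Setting the variables of $X\cup X'$ equal to zero, we find $1+q=(1-v)^{-1}$.

Call a pair $(\alpha,\beta)$ \emph{closed} if $\alpha\ne1$ and $\beta\ne1$. For all other pairs $Z(\alpha,\beta)=0$. By lemma \ref{independent}, the segments with closed pairs contribute the series
$$C=\sum_{\alpha\ne1,\ \beta\ne1}\alpha\beta\,P\bigl(Q_0^+/Z(\alpha,\beta)\bigr)=(a-1)(b-1)q-abc .$$
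A shape without closed pairs consists of some pairs $(1,\beta)$ with $\beta\ne1$, then at most one pair $(1,1)$, then some pairs $(\alpha,1)$ with $\alpha\ne1$. Such shapes contribute
$$N=\frac{1+q}{(1-(a-1)q)(1-(b-1)q)} .$$
A closed pair puts no restriction on its neighbours, so $P(T/J)=\sum_{s\ge0}N(CN)^s$. Thus
$$P(T/J)^{-1}=N^{-1}-C=1-\frac{abq}{1+q}+abc=1-ab(v-c),$$
which is the required formula.\eop

We can now finish the proof of proposition \ref{tensor}.

\medskip

\pf In a word, count for each occurrence of a variable of $X$ the letters to its left, and for each occurrence of a variable of $X'$ the letters to its right. Call the total the \emph{defect} of the word. Split the components of $T$ according to defect, the top part of an element being its part of least defect. Multiplication by a word, on either side, changes all the defects in a component by the same amount. Hence $I_k\tp$ is an ideal.

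If $g\ne0$ is homogeneous in $I_{k-1}\cap T_0$, then $g*\alpha\beta$ has top part $\langle\alpha,g,\beta\rangle$, of defect $0$. Next let $r\in R_k$, and let $u$ be a monomial of $S_0$. Since $\alpha_r\ne1$, a term of defect $0$ in $r*u\alpha\beta$ must come from a product, in the expansion of \eqref{relator}, which begins with $f*\xi_1\xi_2$. The only such product is the one with the four factors in their written order. Thus
$$(r*u\alpha\beta)\tp=\langle\alpha_r\alpha,\ z_r*u,\ \beta_r\beta\rangle .$$
It follows that $J\le I_k\tp$. By lemmata \ref{criterion} and \ref{count}, the family $R_{\le k}*S$ is inert and $J=I_k\tp$.

By lemma \ref{independent}, the variable $y$ acts injectively on each $Q_0^+/Z(\alpha,\beta)$. It then acts injectively on tensor products of these spaces, as one sees from the terms of highest $y$-degree in the first factor. So it acts injectively on $T^+/J$. Let $g\in T^+$ be reduced modulo $I_k$. Then $g\tp*y\notin J$. Since the action of $y$ preserves defects, $g\tp*y$ is the top part of $g*y$, and therefore $g*y\notin I_k$. As $y$ was arbitrary, the induction is complete.\eop

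\section{A locally nilpotent Lie algebra}

We first construct a graded quotient $\g$ of $\Phi$, and then perturb its defining relations.

\begin{Def}\label{datum} A \emph{datum} is a tuple $D=(f,y_1,\dots,y_5;A_1,\dots,A_4,a)$ of elements of $\Phi$, with $f,y_1,\dots,y_5$ non-zero and homogeneous, such that for $i=\iota(f)$ the following hold:
\begin{enumerate}
\item $\iota(y_j)>i$ for all $j$, and $\lambda(y_1)=\dots=\lambda(y_5)>\lambda(f)$;
\item $j\epsilon_i\le|y_j|<(j+1)\epsilon_i$ for $j\le4$, and $|y_5|\ge5\epsilon_i$;
\item $A_1,A_2,A_3,A_4$ differ from $f\cdot y_1y_2$, $f\cdot y_5^2$, $f\cdot y_5$, $f\cdot y_3y_4$ respectively by terms of larger weight;
\item $a\in\Phi_{>w}$, where $w=4|f|+|y_1|+|y_2|+|y_3|+|y_4|+3|y_5|$.
\end{enumerate}
The \emph{rank} of $D$ is $\lambda(y_1)$.
\end{Def}

There are countably many data. We assign to them pairwise different positive integers $n(D)$, so that the entries of $D$ involve only $e_1,\dots,e_{n(D)}$.

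We define simultaneously a family $R$ of homogeneous elements of $\Phi$, and a set $\B$ of homogeneous elements of $\Phi$ whose images form a basis of $\g=\langle e_1,e_2,\ldots\mid R\rangle$. The set $\B$ is linearly ordered by weight, with an arbitrary order on the elements of each weight. An \emph{ordered monomial} is an associative product of elements of $\B$ in non-decreasing order.

Call a datum \emph{active} if $f,y_1,\dots,y_5$ have non-zero images in $\g$. If $n=n(D)$, a \emph{tag} for $D$ is a sequence $M=(M_1,\dots,M_{2n})$ of non-empty ordered monomials such that
\begin{itemize}
\item $|M_1|+\dots+|M_{2n}|<\epsilon_{\iota(f)}$;
\item $\lambda(b)>n$ for each factor $b$ of $M_1$;
\item $\lambda(b)<\lambda(b')$ whenever $b$ is a factor of $M_j$ and $b'$ is a factor of $M_{j+1}$.
\end{itemize}
Put $M'=M_1M_3\cdots M_{2n-1}$ and $M''=M_2M_4\cdots M_{2n}$. The family $R$ consists of the elements
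$$r(D,M)=[\,f\cdot y_1y_2,\ f\cdot y_5^2M',\ f\cdot y_5M'',\ f\cdot y_3y_4\,],$$
where $D$ is active and $M$ is a tag for $D$.

This definition is a recursion on $\lambda-\iota$. Indeed, the members of $R$ with $\iota=i$ and $\lambda=t$ come from data with $n(D)<t$. Whether these data are active depends only on the part of $\g$ generated by $e_i,\dots,e_{t-1}$, and the relevant tags use only basis elements in $e_{i+1},\dots,e_t$. Once these members of $R$ are known, we choose the elements of $\B$ with $\iota=i$ and $\lambda=t$. Clearly $R$ has finitely many members of each degree.

\begin{prop}\label{graded} The family $R$ is inert in $F$. If $x,y\in\g$ are non-zero and homogeneous, with $\iota(x)<\iota(y)$, then $[x,y]\ne0$.
\end{prop}

\pf Let $\g_i$ be the subalgebra generated by the $e_j$ with $j\ge i$. By homogeneity it is defined by the members of $R$ with $\iota\ge i$. Fix $i$, put $\q=\g_{i+1}$, and let $R^{(i)}$ consist of the members of $R$ with $\iota=i$.

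The free product of $\Q e_i$ and $\q$ is the semidirect product of $\q$ with the free Lie algebra on the free module $e_iU(\q)$, since the two have the same universal property (Lazard elimination). Hence $\g_i=\mathfrak k\rtimes\q$, where $\mathfrak k$ is the ideal of $\g_i$ generated by $e_i$, and $U(\mathfrak k)=T/K$. Here $T$ is the tensor algebra of $e_iU(\q)$, and $K$ is generated by the $r\cdot u$, with $r\in R^{(i)}$ and $u$ in the PBW basis of $U(\q)$.

Let $Y=\{b\in\B\mid\iota(b)>i\}$, a basis of $\q$. Let $Y_0$ consist of its elements of weight less than $\epsilon_i$, and $Y_k$ of the remaining elements with $\lambda=k$. Colour the elements outside $Y_0$ white, black or grey according as their weight lies in
$$[\epsilon_i,3\epsilon_i),\qquad[3\epsilon_i,5\epsilon_i)\qquad\text{or}\qquad[5\epsilon_i,\infty).$$
By PBW we identify $U(\q)$ with $S=\Q[Y]$ as a vector space. Then $T$ becomes the algebra of section 3, and it carries the action $*$ as well as the action of $U(\q)$.

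Order the monomials of $S$ by their number of factors, and then lexicographically. Grade $T$ by the $t_j$, and split its components according to content, the top part being the part of greatest content. Taking top parts is multiplicative. For $y\in\q$ non-zero and homogeneous, let $y\tp$ be the greatest term of its expansion in the basis $Y$. Reordering a product in $U(\q)$ only creates terms with fewer factors, so for non-zero homogeneous $g\in T^+$ we have
\begin{equation}\label{top}
(g\cdot y)\tp=g\tp*y\tp .
\end{equation}

Let $K_k\le K$ be the $\q$-invariant ideal generated by the members of $R^{(i)}$ coming from data of rank at most $k$. Take $r(D,M)\in R^{(i)}$ with $D$ of rank $k$. Since $D$ is active, $f\notin K_{k-1}$. Replace $f$ by a congruent element $g$ which is reduced modulo $K_{k-1}$. This changes $r(D,M)$ only by an element of $K_{k-1}$. The content of $g\tp$ involves only variables with $\lambda\le\lambda(f)<k$.

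Now form the relator \eqref{relator} of rank $k$ from $g\tp$, the variables occurring in $y_1\tp,\dots,y_5\tp$, and the commutative monomials $\mu,\mu'$ corresponding to $M',M''$. Definition \ref{datum} ensures that the five variables are distinct and have the right colours. Do this for all members of $R^{(i)}$, and let $I_k$ and $I$ be the ideals defined by these relators as in section 3. By \eqref{top} we have $I_k\le K_k\tp$ and $I\le K\tp$. In particular $g\tp\notin I_{k-1}$, which is condition 1 of proposition \ref{tensor}.

To check condition 2, list the factors of $\mu\mu'$ in order of increasing $\lambda$. The maximal runs of factors belonging to $\mu$ or to $\mu'$ are $M_1,\dots,M_{2n}$. So $(\mu,\mu')$ determines $M$ and $n(D)$, and hence $D$.

Proposition \ref{tensor} gives
$$P(T/I)^{-1}=1-\bigl(t_i-P(R^{(i)})\bigr)P(U(\q)).$$
By lemma \ref{criterion} we have $I=K\tp$, so $P(U(\mathfrak k))=P(T/I)$. Since $P(U(\g_i))=P(U(\mathfrak k))P(U(\q))$, it follows that
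$$P(U(\g_i))^{-1}=P(U(\g_{i+1}))^{-1}-t_i+P(R^{(i)}).$$
Summing over $i$ we obtain $P(U(\g))^{-1}=1-\sum t_i+P(R)$. Thus $R$ is inert.

Finally let $\iota(x)=i<\iota(y)$, and represent $x\in U(\mathfrak k)$ by an element $g$ reduced modulo $K$. By \eqref{top} and proposition \ref{tensor}, $(g\cdot y)\tp\notin I=K\tp$. Hence $[x,y]\ne0$.\eop

For every member $r=r(D,M)$ of $R$ define
$$\rho(D,M)=[\,A_1,\ A_2\cdot M',\ A_3\cdot M'',\ A_4\,]-a\cdot M_1M_2\cdots M_{2n}.$$
Each homogeneous component of $\rho(D,M)-r$ has larger weight than $r$. It also has the same $\lambda$ as $r$, because the greatest index occurs in the tag. Let $L$ be the quotient of $\Phi$ by the ideal generated by $\Phi_{\ge1}$ and all the $\rho(D,M)$.

\begin{prop}\label{basis} The elements of $\B$ of weight less than $1$ form a basis of $L$. If $u\in\Phi$ is homogeneous and $|u|<1$, its expansion in $L$ differs from its expansion in $\g$ by a combination of elements $b\in\B$ with $|b|>|u|$ and $\lambda(b)=\lambda(u)$.
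\end{prop}

\pf In $\Phi$, the element $u$ differs from its expansion in $\g$ by a linear combination of elements $r\cdot s$ of the same degree as $u$, with $r\in R$ and $s$ a monomial of $F$. In $L$ we have $r\cdot s=(r-\rho)\cdot s$, whose components have larger weight and the same $\lambda$. Only finitely many weights below $1$ correspond to a given $\lambda$. Downward induction on the weight therefore gives an expansion of the stated form.

It remains to prove linear independence. Consider the products
\begin{equation}\label{products}
m_0r_1m_1\cdots r_sm_s\qquad(s\ge0),
\end{equation}
where $r_j\in R$ and the $m_j$ are ordered monomials, possibly empty. By PBW and induction on the degree, they span $F$. Writing $P=P(U(\g))$, the sum of their degrees is
$$\frac{P}{1-P(R)P}=\frac1{1-\sum t_i}=P(F),$$
because $R$ is inert. So they form a basis of $F$.

Replace every $r_j$ in \eqref{products} by the corresponding $\rho_j$. This adds only terms of larger weight and with the same $\lambda$. Hence the new products coming from weights less than $1$ form a basis of $F/F_{\ge1}$, and the others vanish there. If $g,g'$ are two of the new products, then $g\rho g'$ is again one of them, with $s\ge1$. The ideal of $F/F_{\ge1}$ generated by all the $\rho$ is thus spanned by the new products with $s\ge1$. Modulo this ideal, the elements of $\B$ of weight less than $1$ remain independent. The natural map from $\Phi$ to this quotient factors through $L$, so they are independent in $L$.\eop

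For $0\ne x\in L$, let $\nu(x)$ be the least weight occurring in the expansion of $x$. The terms of that weight, read in $\g$, make up the \emph{initial form} $\bar x$. Put $\nu(0)=\infty$. By proposition \ref{basis}, the ideal $L_w=\{x\mid\nu(x)\ge w\}$ is the image of $\Phi_{\ge w}$. Hence
$$[L_w,L_{w'}]\le L_{w+w'},\qquad L_1=0 .$$
In particular $L$ is locally nilpotent.

For integers $0\le s<t$, let $L(s,t]$ be the span of the basis elements with $s<\lambda\le t$. The same proposition shows that this is a subalgebra, and that the basis elements with $\lambda>t$ span an ideal complementing $L(0,t]$.

\section{The normalizer condition}

The Baker--Campbell--Hausdorff formula turns $L$ into a torsion-free locally nilpotent group. Let $G$ be the subgroup generated by $e_1,e_2,\dots$. In this section we prove the following theorem, and derive Theorems A and B.

\begin{thm}\label{main} The group $G$ satisfies the normalizer condition.
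\end{thm}

The projection of $L$ onto $L(0,t]$ restricts to a retraction of $G$ onto the finitely generated nilpotent group $G_t=\langle e_1,\dots,e_t\rangle$. Let $N_t$ be its kernel. Notice that $N_s\cap G_t\subseteq L(s,t]$. We begin with two lemmata.

\begin{lemma}\label{commutator} Let $x,y$ be non-trivial elements of $G$ with $\nu(y)<\epsilon_{\iota(\bar x)}$ and $\nu(x)+\nu(y)<1$. Then $(x,y)$ is non-trivial, and its initial form is $[\bar x,\bar y]$.
\end{lemma}

\pf We have $\iota(\bar y)>\iota(\bar x)$, so $[\bar x,\bar y]\ne0$ by proposition \ref{graded}. The commutator $(x,y)$ differs from $[x,y]$ by terms of weight greater than $\nu(x)+\nu(y)$. Now apply proposition \ref{basis}.\eop

\begin{lemma}\label{escape} Let $H$ be a self-normalizing subgroup of $G$, $g\in G\setminus H$ and $t\ge1$. Then $(g,x)\notin H$ for some $x\in H\cap N_t$.
\end{lemma}

\pf Otherwise $K=H\cap N_t$ satisfies $K^g\le K$. For $x\in K$ put $K_0=K\cap\langle x,g\rangle$. The chain $K_0\le K_0^{g^{-1}}\le\cdots$ lies in a finitely generated nilpotent group, so it stabilizes, and $K_0^g=K_0$. Thus $K$ is normal in $\langle H,g\rangle$. The group $H/K$ embeds in $G_t$, so it is finitely generated. Then $\langle H,g\rangle/K$ is finitely generated, hence nilpotent, and its proper subgroup $H/K$ cannot be self-normalizing. This is a contradiction.\eop

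We can now prove theorem \ref{main}.

\medskip

\pf Suppose that $H$ is a proper self-normalizing subgroup, and put
$$\theta=\sup\{\nu(g)\mid g\in G\setminus H\}.$$
Then $0<\theta\le1$, and every $g\in G$ with $\nu(g)>\theta$ lies in $H$.

The function $\nu$ takes arbitrarily small values on $H$. For if $H\subseteq L_\delta$ with $\delta>0$, any $g\in G\setminus H$ with $\nu(g)>\theta-\delta$ satisfies $(g,x)\in H$ for all $x\in H$, against lemma \ref{escape}.

\medskip

{\bf Step 1.} \emph{Choice of a datum.}

Pick $h\in H$ with $\nu(h)<\theta/40$, and set $\eta=\epsilon_{\iota(\bar h)}$, so that $\eta\le\nu(h)$. Pick $h_1,h_2\in H$ with
$$\nu(h_1)<\epsilon_{\lambda(\bar h)}\le\eta,\qquad\nu(h_2)<\min\{\eta/3,\ \epsilon_{\lambda(\bar h_1)}\}.$$
For $s\ge1$ let $c_s=(h_1,h_2,\dots,h_2)\in H$, with $s$ entries $h_2$. By lemma \ref{commutator} we have $\nu(c_s)=\nu(h_1)+s\nu(h_2)$ as long as this number is less than $1$. In that range
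$$\iota(\bar c_s)=\iota(\bar h_1)>\lambda(\bar h),\qquad\lambda(\bar c_s)=\lambda(\bar h_2).$$
Among the $c_s$ we can therefore choose $g_1,\dots,g_4$ with $j\eta\le\nu(g_j)<(j+1)\eta$. Then
$$w_0=4\nu(h)+\nu(g_1)+\dots+\nu(g_4)<18\theta/40 .$$
Let $g_5$ be the last $c_s$ for which $w_0+3\nu(c_s)<\theta$, and put $w=w_0+3\nu(g_5)$. Since $3\nu(h_2)<\eta$, we have
\begin{equation}\label{window}
w<\theta<w+\eta .
\end{equation}
Moreover $3\nu(g_5)>21\theta/40$, so $\nu(g_5)>5\eta$. Define the following elements of $H$:
$$A_1=(h,g_1,g_2),\quad A_2=(h,g_5,g_5),\quad A_3=(h,g_5),\quad A_4=(h,g_3,g_4).$$
By \eqref{window} there is $a\in G\setminus H$ with $\nu(a)>w$.

Lift $h,g_1,\dots,g_5,a$ to $\Phi$ by means of their expansions in $\B$, and let $f,y_1,\dots,y_5$ be the components of least weight of the lifts of $h,g_1,\dots,g_5$. Lift $A_1,\dots,A_4$ by computing the same commutators in the group $\Phi/\Phi_{\ge1}$. We obtain an active datum $D$. Let $n=n(D)$.

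\medskip

{\bf Step 2.} \emph{A long commutator outside $H$.}

By repeated use of lemma \ref{escape} we find integers $n=s_0<s_1<\dots<s_{2n}$ and elements $x_j\in H\cap N_{s_{j-1}}\cap G_{s_j}$ such that
$$a^*=(a,x_1,x_2,\dots,x_{2n})\notin H .$$
We shall compare $a^*$ with the element
$$B=\bigl(A_1,\ (A_2,x_1,x_3,\dots,x_{2n-1}),\ (A_3,x_2,x_4,\dots,x_{2n}),\ A_4\bigr)\in H .$$

\medskip

{\bf Step 3.} \emph{The elements $a^*$ and $B$ are congruent modulo $L_{w+\eta}$.}

Conjugation by $x_j$ sends $u\in L$ to $u+u\cdot X_j$, where $X_j=\sum_{l\ge1}x_j^l/l!$, the sum being stopped once $l\nu(x_j)\ge1$. By PBW, applied to the subalgebra $L(s_{j-1},s_j]$, the element $X_j$ is a linear combination of non-empty ordered monomials $M_j$ whose factors satisfy $s_{j-1}<\lambda\le s_j$.

If $u\in L_v$ and $u'\in L_{v'}$, with $v,v'\ge\eta$, the Baker--Campbell--Hausdorff formula gives
$$(u,x_j)\equiv u\cdot X_j\pmod{L_{v+\eta}},\qquad(u,u')\equiv[u,u']\pmod{L_{v+v'+\eta}}.$$
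We have $A_l\in L_{v_l}$ for numbers $v_1,\dots,v_4\ge\eta$ with sum $w$. Hence, modulo $L_{w+\eta}$,
$$B-a^*\equiv[\,A_1,\ A_2\cdot X_1X_3\cdots X_{2n-1},\ A_3\cdot X_2X_4\cdots X_{2n},\ A_4\,]-a\cdot X_1X_2\cdots X_{2n}.$$
The right-hand side is linear in each $X_j$. So it is a linear combination of the same expression evaluated at sequences $M=(M_1,\dots,M_{2n})$ of monomials as above. If the total weight of $M$ is at least $\eta$, this expression lies in $L_{w+\eta}$. Otherwise $M$ is a tag for $D$, and the expression is $\rho(D,M)$, which is zero in $L$. This proves step 3.

\medskip

Thus $B^{-1}a^*\in G\cap L_{w+\eta}$, and this subgroup is contained in $H$ by \eqref{window}. It follows that $a^*\in H$, a contradiction.\eop

\noindent{\bf Proof of Theorems A and B~} The group $G$ is countable and torsion-free, and it is an $N$-group by theorem \ref{main}. It is the union of the normal subgroups $G\cap L_{1/c}$ for $c\ge1$, and these are nilpotent because $L_1=0$. Each element of $G$ lies in one of the retracts $G_t$. By a theorem of Gruenberg \cite{gruenberg}, finitely generated torsion-free nilpotent groups are residually finite $p$-groups for every prime $p$. The same then holds for $G$.

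Call a subgroup $H$ \emph{large} if $\nu$ takes arbitrarily small values on it. A subgroup which is not large lies in some $G\cap L_{1/c}$. Let $H$ be large and $1\ne z\in G$. By lemma \ref{commutator} there is $h\in H$ such that $(z,h)\ne1$ and $\nu((z,h))<2\nu(z)$. Therefore $C_G(H)=1$. Taking $z$ in $H$, we also see that $H'$ is large. So every term of the derived series of $H$ is large, and $H$ is insoluble. This proves Theorem B.

No member of $R$ has degree $t_i$, so $e_i\ne0$ in $\g$ and $\nu(e_i)=\epsilon_i$. Hence $G$ itself is large, and $Z(G)=1$.\eop

Hypercentral groups form a class closed under direct products. Torsion-free $N$-groups do not.

\bigskip

{\bf Example} Let $G$ be as above, and let $\Delta$ be the diagonal subgroup of $G\times G$. An element with coordinates $x$ and $y$ normalizes $\Delta$ exactly when $xy^{-1}\in Z(G)=1$. Thus $\Delta$ is self-normalizing, and $G\times G$ is not an $N$-group.

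\end{document}
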